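\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Cremona maps and algebraic limit cycles]{Cremona maps and algebraic limit cycles\\ of cubic vector fields: two opposite phenomena}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that cubic planar vector fields have hyperbolic algebraic limit cycles of every even degree and of unbounded genus. This answers the question of their maximal degree, and shows that for $d\geq3$ the degree of an algebraic limit cycle cannot be bounded in terms of the degree $d$ of the vector field. In the opposite direction, we prove that a Li\'enard system with linear damping and cubic restoring force has no algebraic limit cycle. Both proofs use birational maps under which the degree of a foliation is smaller than expected.
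\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real polynomial vector field of degree $d$ on the plane. A limit cycle of $X$ is \textbf{\textit{algebraic of degree $m$}} if it lies on an irreducible algebraic curve of degree $m$. Poincar\'e's problem, restricted to limit cycles, asks for a bound on $m$ in terms of $d$. The largest value of $m$ for quadratic and for cubic fields is the subject of two standard open questions (\emph{see} \cite{Ll} and the list reproduced in \cite{RS}). For cubic fields there is no largest value. Set $q=x^2+2y^2$ and, for $\nu\in\R$,
\[
X_\nu\colon\qquad \dot x=x(1-q-\nu xy)-yq,\qquad \dot y=y(1-q-\nu xy)+xq .
\]

\begin{theoalph}\label{Thm:A}
For every integer $N\geq1$ the cubic vector field $X_N$ has exactly one limit cycle. This cycle is hyperbolic and algebraic of degree $2N$. The curve that carries it has geometric genus $2\lfloor (N-1)/2\rfloor$.
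\end{theoalph}

So, for $d\geq 3$, neither the degree nor the genus of algebraic limit cycles is bounded on the space of vector fields of degree at most $d$.

For quadratic fields the known degrees are $2$, $4$, $5$ and $6$ (\cite{LOZ}). Christopher, Llibre and \'Swirszcz reached the last two by birational changes of variables (\cite{CLS}), and Alberich-Carrami\~nana, Ferragut and Llibre made this method systematic (\cite{AFL}). Llibre and Zhao built cubic examples of degrees $4$, $5$ and $6$ (\cite{LZ}). Invariant curves of unbounded degree are known in fixed degree, both with a rational first integral (\cite{LN}) and without one (\cite{CL}). We know of no earlier such family in which the curves carry limit cycles.

As in \cite{CL}, the large degree comes from a resonance:

\begin{theoalph}\label{Thm:B}
For every real $\nu$ the field $X_\nu$ has exactly one limit cycle, and this cycle is algebraic if and only if $\nu$ is a positive integer. In particular the cubic vector fields having an algebraic limit cycle do not form a semialgebraic set.
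\end{theoalph}

A second classical problem concerns the Li\'enard systems
\[
\dot x=y,\qquad \dot y=-f(x)y-g(x),\qquad f,\,g\in\R[x].
\]
Odani proved that they have no algebraic limit cycle when $\deg g\leq\deg f$ (\cite{Od}), and \.Zo\l\k{a}dek examined which of the other pairs $(\deg f,\deg g)$ allow one (\cite{Zo}). For linear damping the delicate pair is $(1,3)$. It was taken up again by Chavarriga, Garc\'ia, Llibre and \.Zo\l\k{a}dek (\cite{CGLZ}), and cycles on curves of degree $2$ in $y$ are known not to occur (\emph{see} \cite{LCY}). As far as we know, the case of arbitrary curves has remained open.

\begin{theoalph}\label{Thm:C}
A Li\'enard system with $\deg f=1$ and $\deg g=3$ has no algebraic limit cycle.
\end{theoalph}

Cerveau and D\'eserti \cite{CD} single out the birational maps that pull a foliation back to one of abnormally small degree, and they relate this phenomenon to Riccati foliations and closed $1$-forms. The same phenomenon appears twice below. For Theorem~\ref{Thm:A} we pull back a closed $1$-form by birational maps of growing degree, under which the degree of the foliation stays fixed while that of an invariant curve grows. For Theorem~\ref{Thm:C} a quadratic map lowers the degree from $3$ to $2$, which tells us what a limit cycle can enclose.

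\bigskip

Section~\ref{Sec:def} gathers the facts we need about birational maps, invariant curves and singular points. Theorem~\ref{Thm:A} is proved in \S\ref{Sec:A} and Theorem~\ref{Thm:B} in \S\ref{Sec:B}. Section~\ref{Sec:C}, which is independent of these two, contains the proof of Theorem~\ref{Thm:C}.

\section{Definitions, notation and known facts}\label{Sec:def}

\subsection{On birational maps and degrees}

Consider a polynomial vector field of degree $d$ with coprime components, whose part of degree $d$ is not a multiple of the radial field. It defines a foliation $\mathcal F$ of degree $d$ on $\mathbb P^2_\C$. If $\phi$ is a birational map of degree $k$ and the pair $(\mathcal F,\phi)$ is generic, then $\phi^*\mathcal F$ has degree $(d+2)k-2$. Following \cite{CD}, we speak of an \textbf{\textit{aberration of the degree}} when the actual value is smaller. We say that $\mathcal F$ is \textbf{\textit{numerically invariant}} under $\phi$ when this value is $d$.

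\subsection{On invariant curves}

A \textbf{\textit{limit cycle}} is an isolated periodic orbit. A periodic orbit $\gamma$ is not a limit cycle if $X$ has, near $\gamma$, a first integral whose differential does not vanish on $\gamma$.

Suppose that a periodic orbit $\gamma$ lies on an algebraic curve. Since $\gamma$ is a connected analytic curve, its Zariski closure has an equation $F\in\R[x,y]$ that is irreducible over $\C$. Then $XF=KF$ for a real polynomial $K$, the \textbf{\textit{cofactor}} of $F$. The singular points of $\{F=0\}$ are isolated and preserved by the flow, so they are zeros of $X$. In particular $\dd F$ does not vanish on $\gamma$.

\begin{thm}[\emph{see} \cite{Co}]\label{Thm:quad}
A periodic orbit of a real quadratic vector field with finitely many zeros encloses exactly one zero. The eigenvalues at this zero are not real.
\end{thm}

For the second assertion, note that a line through the zero in a real eigendirection is either invariant or crossed by the field in one direction only.

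\subsection{On singular points}

Let $p\in\C^2$ be an isolated zero of a holomorphic vector field $X$, with eigenvalues $\lambda_1$, $\lambda_2$. A \textbf{\textit{separatrix}} is an irreducible germ of invariant curve at $p$. We use two classical facts (\emph{see} \cite{Br,IY}).

\begin{itemize}
\item[(S1)] If $\lambda_1\neq0$ and $\lambda_2/\lambda_1\notin\Q_{>0}$, there are at most two separatrices. They are smooth and tangent to different eigendirections.
\item[(S2)] If $\lambda_1\neq0$ and $\lambda_2/\lambda_1\in\Q_{>0}$, then by the Poincar\'e--Dulac theorem either there is a single separatrix, which is smooth, or $X=\lambda(iu\,\partial_u+jv\,\partial_v)$ in suitable coordinates, with $1\leq i\leq j$ coprime integers.
\end{itemize}

They restrict the value of a cofactor at $p$. Conditions of this kind are due to Chavarriga, Giacomini and Grau (\cite{CGG}); we prove the version that we need.

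\begin{lem}\label{Lem:local}
Let $F$ be a square-free polynomial with $XF=KF$.
\begin{itemize}
\item[(a)] Either $K(p)\in\{0,\lambda_1,\lambda_2,\lambda_1+\lambda_2\}$, or $\lambda_2/\lambda_1\in\Q_{>0}$ and $K(p)/(\lambda_1+\lambda_2)$ is a real number $\geq1$.
\item[(b)] Suppose that $X$, $F$, $p$ are real and that the eigenvalues are not real. Then either $F(p)\neq0$ and $K(p)=0$, or $F$ vanishes at $p$ with a nondegenerate extremum and $K(p)=\lambda_1+\lambda_2$.
\end{itemize}
\end{lem}

\begin{proof}
If $F(p)\neq0$ then $K(p)=0$, so assume $F(p)=0$. The homogeneous part of lowest order of $F$ at $p$ is an eigenvector of the linear part of $X$, with eigenvalue $K(p)$. This settles the case $\lambda_1=\lambda_2=0$, the case where $\{F=0\}$ is smooth at $p$, and, by (S1), all cases with a ratio outside $\Q_{>0}$.

There remains the linear case of (S2). The separatrices are $u=0$, $v=0$ and $v^i=cu^j$ with $c\neq0$. Their cofactors are $i\lambda$, $j\lambda$ and $ij\lambda$, and $K(p)$ is the sum of the cofactors of the branches of $\{F=0\}$. Two distinct branches contribute at least $i+j$ to $K(p)/\lambda$. So does one singular branch, because then $i,j\geq2$. This proves (a).

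In (b) the ratio has modulus $1$ and is not $1$, so (S1) applies. Complex conjugation exchanges the two eigendirections. Hence a real invariant curve through $p$ has two smooth transverse conjugate branches.
\end{proof}

\section{Proof of Theorem \ref{Thm:A}}\label{Sec:A}

We first locate the limit cycle. We then construct an invariant curve on the quotient of the plane by $-\mathrm{id}$, and finally we compute the degree and the genus of its lift.

\subsection{The limit cycle}

The field $X_\nu$ is the sum of the radial field and a homogeneous cubic field. It is well known that such fields reduce to linear equations (\emph{see} \cite{BLS}, and \cite{CV} for a study of their algebraic curves). Take polar coordinates $(r,\theta)$ and set
\[
S=r^2,\qquad \kappa=\frac{q}{x^2+y^2}=1+\sin^2\theta .
\]
Then $\dot\theta=q=\kappa S$, which is positive outside the origin, and $\dot S=2S(1-q-\nu xy)$. Writing $'$ for $\dd/\dd\theta$, we have $2xy=\kappa'S$. So the orbits other than the origin satisfy
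\begin{equation}\label{eq:lin}
\kappa S'+(2\kappa+\nu\kappa')S=2 .
\end{equation}

\begin{lem}\label{Lem:cycle}
For every real $\nu$, equation \eqref{eq:lin} has exactly one $2\pi$-periodic solution. It is positive, and it defines the only periodic orbit of $X_\nu$, which is a hyperbolic limit cycle.
\end{lem}

\begin{proof}
The solutions of the homogeneous equation are the multiples of $\kappa^{-\nu}e^{-2\theta}$. So the return map is affine with slope $e^{-4\pi}$, and it has a unique fixed point. A solution has positive derivative wherever it vanishes. Hence the image of $0$ is positive, the fixed point is positive, and the periodic solution stays positive.
\end{proof}

\subsection{Numerical invariance on the quotient}

Consider the double cover
\[
\pi\colon(x,y)\dashrightarrow(t,s)=(y/x,\,x^2)
\]
and set $Q=1+2t^2$. Then $q=sQ$ and $\kappa=Q/(1+t^2)$. Along $X_\nu$ one has
\[
\dot t=s(1+t^2)Q,\qquad \dot s=2s\Big(1-\big((1+t)Q+\nu t\big)s\Big).
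\]
Thus the foliation of $X_\nu$ is $\pi^*\mathcal R_\nu$, where $\mathcal R_\nu$ is the Riccati foliation of degree $4$ given by
\[
\omega_\nu=(1+t^2)Q\,\dd s+2\Big(\big((1+t)Q+\nu t\big)s-1\Big)\dd t .
\]

Let $R=x\,\partial_y-y\,\partial_x$. On functions of $t$ it acts as $(1+t^2)\,\dd/\dd t$. On binary forms of a given degree its eigenvalues lie on the imaginary axis. So for each integer $N\geq1$ there is a unique real form $B_N(x,y)$ of degree $2N-2$ such that
\begin{equation}\label{eq:B}
RB_N+2B_N=2q^{N-1}.
\end{equation}
Define two rational functions of $t$ and a birational map by
\[
a_N=Q\kappa^{N-1},\qquad b_N=\frac{B_N}{(x^2+y^2)^{N-1}},\qquad
\phi_N\colon(t,s)\dashrightarrow(t,w)=(t,\,a_Ns-b_N).
\]
Let $\mathcal G$ be the foliation given by the closed $1$-form $\frac{\dd w}{w}+\frac{2\,\dd t}{1+t^2}$.

\begin{pro}\label{Pro:numinv}
For every $N\geq 1$ one has $\phi_N^*\mathcal G=\mathcal R_N$. In particular $\mathcal R_1$ is numerically invariant under all the maps $\phi_1^{-1}\phi_N$.
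\end{pro}

\begin{proof}
The pull-back of $(1+t^2)\,\dd w+2w\,\dd t$ by $\phi_N$ is
\[
(1+t^2)a_N\,\dd s+\big((Ra_N+2a_N)s-(Rb_N+2b_N)\big)\dd t .
\]
Since $R(x^2+y^2)=0$, equation \eqref{eq:B} gives $Rb_N+2b_N=2\kappa^{N-1}$. From $a_N=Q^N(1+t^2)^{1-N}$ we get
\[
Ra_N+2a_N=\kappa^{N-1}\big(4Nt(1+t^2)-2(N-1)tQ+2Q\big)=2\kappa^{N-1}\big((1+t)Q+Nt\big).
\]
Hence the pull-back is $\kappa^{N-1}\omega_N$.
\end{proof}

The common factor $\kappa^{N-1}$ is the aberration of the degree. It disappears from the foliation, but not from the preimage of the $\mathcal G$-invariant line $w=0$. Indeed
\[
w\circ\phi_N\circ\pi=\frac{F_N}{(x^2+y^2)^{N-1}},\qquad\text{where}\quad F_N=q^N-B_N .
\]
So the curve $F_N=0$ is invariant by $X_N$. In polar coordinates it is the graph
\[
S=B_N(\cos\theta,\sin\theta)\,\kappa^{-N},
\]
which is therefore the periodic solution of \eqref{eq:lin}. By Lemma~\ref{Lem:cycle}, the limit cycle of $X_N$ lies on $F_N=0$.

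\begin{rem}
The invariance can also be checked directly. With $h=1-q-Nxy$, equation \eqref{eq:B} gives
\[
X_N\,q^N=2N(h+xy)\,q^N,\qquad X_NB_N=2q^N+\big((2N-2)h-2q\big)B_N,
\]
so that $X_NF_N=\big((2N-2)h-2q\big)F_N$. The first two cycles lie on
\[
x^2+2y^2=1\qquad\text{and}\qquad 4(x^2+2y^2)^2=5x^2-2xy+7y^2 .
\]
\end{rem}

\subsection{Degree and genus}

\begin{lem}\label{Lem:B}
The form $B_N$ is prime to $q$ and square-free.
\end{lem}

\begin{proof}
As $B_1=1$, assume $N\geq2$. Let $\ell=x\pm\sqrt{-2}\,y$ be a factor of $q$, and suppose that it divides $B_N$ with multiplicity $j\geq1$. The conjugate factor has the same multiplicity, so $j\leq N-1$. Since $R\ell$ is not proportional to $\ell$, the multiplicity of $\ell$ in $RB_N+2B_N$ is exactly $j-1$. This is less than $N-1$, which contradicts \eqref{eq:B}.

A multiple linear factor of $B_N$ would divide $RB_N+2B_N$, hence $q$. We have just excluded this.
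\end{proof}

The next statement completes the proof of Theorem~\ref{Thm:A}.

\begin{pro}
The polynomial $F_N$ is irreducible over $\C$, of degree $2N$. The curve $F_N=0$ has geometric genus $N-2$ if $N$ is even, and $N-1$ if $N$ is odd.
\end{pro}

\begin{proof}
One has
\[
F_N(x,tx)=x^{2N-2}\big(Q^Nx^2-B_N(1,t)\big).
\]
By Lemma~\ref{Lem:B} the polynomials $Q^N$ and $B_N(1,t)$ are coprime, and their quotient is not a square in $\C(t)$. So the second factor is irreducible in $\C[x,t]$. The map $(x,t)\mapsto(x,tx)$ is an isomorphism outside $x=0$, and $x$ does not divide $F_N$. Hence $F_N$ is irreducible.

The function $t$ makes the normalized curve a double cover of $\mathbb P^1_\C$, branched at the zeros of odd order of the binary form $q^NB_N$. There are $2N-2$ such zeros if $N$ is even, and $2N$ if $N$ is odd. The Riemann--Hurwitz formula gives the genus.
\end{proof}

\section{Other values of the parameter}\label{Sec:B}

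\begin{proof}[Proof of Theorem \ref{Thm:B}]
By Lemma~\ref{Lem:cycle} and Theorem~\ref{Thm:A}, the first assertion reduces to showing that $\nu$ is a positive integer when the cycle is algebraic. Set $z=e^{\mathbf i\theta}$, so that
\[
\frac{\dd}{\dd\theta}=\mathbf iz\frac{\dd}{\dd z},\qquad \kappa=\frac{6-z^2-z^{-2}}{4}.
\]
Then \eqref{eq:lin} has coefficients in $\C(z)$. If the cycle is algebraic, this equation has a solution that is algebraic over $\C(z)$. The mean of its conjugates is a rational solution $S$, which is not zero.

Write $S\sim cz^j$ at $z=0$, with $c\neq0$. The left-hand side of \eqref{eq:lin} has leading term
\[
-\frac c4\big(2+\mathbf i(j-2\nu)\big)z^{j-2},
\]
whose coefficient is not zero because $\nu$ is real. So $j=2$ and $S(0)=0$. In the same way $S(\infty)=0$. Therefore $S$ has a pole at some $z_0\in\C^*$, say of order $m\geq1$. The equation is linear, so $z_0$ is a zero of $\kappa$, and all these zeros are simple. The terms with a pole of order $m$ in \eqref{eq:lin} cancel only if $\nu=m$.

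Finally, the fields $X_\nu$ form an affine line in the space of cubic fields, and the positive integers are not a semialgebraic subset of $\R$.
\end{proof}

\section{Linear damping}\label{Sec:C}

We now prove Theorem~\ref{Thm:C}. Taking $f(x)$ as the new abscissa and rescaling $y$, we may write the system as
\[
X=y\,\partial_x-\big(xy+g(x)\big)\partial_y,\qquad g=g_3x^3+g_2x^2+g_1x+g_0,\quad g_3\neq0 .
\]
Then $\dv X=-x$. The zeros of $X$ are the points $(x_j,0)$ with $g(x_j)=0$. The eigenvalues at such a point have sum $-x_j$ and product $g'(x_j)$.

Throughout this section we assume that $\gamma$ is an algebraic limit cycle of $X$, and we look for a contradiction. Let $F$ be the irreducible equation of $\gamma$, let $K$ be its cofactor, and let $[\alpha,\beta]$ be the projection of $\gamma$ to the $x$-axis. Since $\dot x=y$, the points $(\alpha,0)$ and $(\beta,0)$ lie on $\gamma$.

\subsection{Reduction to a quadratic vector field}

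Let $c_1$, $c_2$ be the roots of $2c^2+c+g_3$, and set $a_i=1+2c_i$. Then
\begin{equation}\label{eq:a}
a_1+a_2=1,\qquad a_1a_2=2g_3 .
\end{equation}
Give weight $1$ to $x$ and weight $2$ to $y$.

\begin{lem}\label{Lem:top}
Up to a constant factor, the part of highest weight of $F$ is
\[
(y-c_1x^2)^{n_1}(y-c_2x^2)^{n_2}.
\]
Moreover $K=-(\rho x+k)$, with $k\in\R$ and $\rho=n_1a_1+n_2a_2$.
\end{lem}

\begin{proof}
The field $X$ raises weights by at most $1$, so $K=-(\rho x+k)$ for some real $\rho$ and $k$. Let $F_*$ be the part of highest weight of $F$, and let $X_*=y\,\partial_x-(xy+g_3x^3)\partial_y$. Then $X_*F_*=-\rho xF_*$, so each irreducible factor of $F_*$ defines a curve invariant by $X_*$. These factors have the form $x$ or $y-cx^2$. The line $x=0$ is not invariant, and
\[
X_*(y-cx^2)=-(1+2c)\,x\,(y-cx^2)-(2c^2+c+g_3)\,x^3 .
\]
Both assertions follow.
\end{proof}

We may thus take $F$ monic in $y$, of degree $n=n_1+n_2$. The next lemma is known (\emph{see} \cite{LCY}); we include its short proof.

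\begin{lem}\label{Lem:n}
One has $n\geq3$.
\end{lem}

\begin{proof}
A graph over the $x$-axis contains no oval, so $n\geq2$. Suppose that $F=(y+P)^2-W$, with $P,W\in\R[x]$, $\deg P\leq2$ and $W\neq0$. At $(\alpha,0)$ and $(\beta,0)$ we have $F=F_y=0$ and $F_x\neq0$. So $\alpha$ and $\beta$ are simple roots of $W$.

Setting $y=-P$ in $XF=KF$ gives $PW'=-KW$. If $P=0$ then $K=0$ and $F$ is a first integral, which is impossible. So $P\neq0$, and every root of $W$ is a root of $P$. It follows that $P$ and $W$ are both constant multiples of $(x-\alpha)(x-\beta)$. Hence $W=cP$ and $K=-P'$.

The terms of degree $2$ and $0$ in $y$ of $XF=KF$ now give $P'=2x/3$ and $g=P'(P-c)/2$. Thus $P$ is even, $\alpha=-\beta$, and $g$ is odd. The reflection $x\mapsto-x$ therefore sends $X$ to $-X$. The cycle $\gamma$ crosses the axis $x=0$ transversally at two points. All nearby orbits do the same, and by symmetry they are closed. This is a contradiction.
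\end{proof}

\begin{lem}
The numbers $c_1$ and $c_2$ are real.
\end{lem}

\begin{proof}
In the coordinates $u=1/x$, $v=y/x^2$ one has
\[
uX=-uv\,\partial_u-(2v^2+v+g_3+g_2u+g_1u^2+g_0u^3)\,\partial_v .
\]
At $(0,c_i)$ the eigenvalues are $-c_i$ and $-(4c_i+1)$, with ratio $4+1/c_i$. The line $u=0$ is invariant. So is the reduced curve $u^{2n}F(1/u,v/u^2)=0$, which meets this line at $(0,c_i)$ with multiplicity $n_i$ if $c_1\neq c_2$. If the $c_i$ are not real, (S1) gives $n_1,n_2\leq1$. This contradicts Lemma~\ref{Lem:n}.
\end{proof}

Number the roots so that $a_1\leq a_2$. The quadratic birational map $(x,y)\mapsto(x,Y)=(x,\,y-c_1x^2)$ is a diffeomorphism of $\R^2$, and it transforms $X$ into
\begin{equation}\label{eq:quad}
\dot x=Y+c_1x^2,\qquad \dot Y=-a_1xY-g_2x^2-g_1x-g_0 .
\end{equation}
The degree is now $2$, whereas a generic quadratic map would give $8$. So Theorem~\ref{Thm:quad} applies. The interior $\Omega$ of $\gamma$ contains exactly one zero $(x_0,0)$ of $X$, and the eigenvalues there are not real. In particular $g'(x_0)>0$.

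\subsection{The cofactor}

We use powers of $F$ as Dulac functions, a classical device (\emph{see} for instance \cite{CGL}). Set
\[
\Pi(x)=K\,(\dv X-K)=(\rho x+k)\big((1-\rho)x-k\big).
\]

\begin{pro}\label{Pro:Pi}
One has $0<\rho<1$, and both roots of $\Pi$ lie in $[\alpha,\beta]$.
\end{pro}

\begin{proof}
By Lemma~\ref{Lem:local}(b), the zeros of $F$ in $\overline\Omega$ are regular points of $F$, except possibly for a nondegenerate extremum at $(x_0,0)$. So for every real $b<1$ the measure $\mu_b=|F|^{-b}\,\dd x\,\dd y$ is finite on $U=\Omega\smallsetminus\{F=0\}$. The flow $\varphi_t$ of $X$ preserves $U$, hence
\[
\mu_b(U)=\int_U\exp\Big(\int_0^t(\dv X-bK)\circ\varphi_\tau\,\dd\tau\Big)\dd\mu_b .
\]
Differentiating at $t=0$ gives $\int_U(\dv X-bK)\,\dd\mu_b=0$. Therefore the affine function
\[
\dv X-bK=(b\rho-1)x+bk
\]
has a zero in $[\alpha,\beta]$ for every $b<1$. Letting $b$ tend to $1$ and to $-\infty$, we see that $\dv X-K$ and $K$ each have a zero in $[\alpha,\beta]$. It remains to rule out three cases.

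\smallskip

$\bullet$ If $\rho=0$, then $K$ is a constant with a zero. So $F$ is a first integral, which is impossible.

\smallskip

$\bullet$ If $\rho<0$ or $\rho>1$, take $b=1/\rho<1$. Then $\dv X-bK$ is a constant with a zero, so the flow preserves the finite measure $\mu_b$. By Poincar\'e's recurrence theorem almost every point of $\Omega$ is recurrent. But the orbits in $\Omega$ close to the limit cycle $\gamma$ are spirals, and their points are not recurrent.

\smallskip

$\bullet$ If $\rho=1$, then $\dv X-K$ is a constant with a zero. So $\omega/F$ is closed, where $\omega=i_X(\dd x\wedge\dd y)$. As $F$ is irreducible, the residue of $\omega/F$ along $F=0$ is a constant $c$. It is real, and it is not zero because $X$ has finitely many zeros. Hence $\omega/F=c\,\dd F/F+\dd G$, with $G$ entire and real on $\R^2$. Then $Fe^{G/c}$ is a first integral whose differential does not vanish on $\gamma$, which is again impossible.
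\end{proof}

\begin{pro}\label{Pro:res}
One has $a_1=\frac1{n+1}$, $\rho=\frac n{n+1}$ and $c_1=-\frac{n}{2(n+1)}$.
\end{pro}

\begin{proof}
We first check that $x_0$ is the only root of $g$ in $[\alpha,\beta]$. Let $x_*$ be such a root. Then $(x_*,0)\notin\gamma$, so $\alpha<x_*<\beta$. The cycle crosses the half-line $\{x=x_*,\ y>0\}$ at least once, and always from left to right. So it winds around $(x_*,0)$, and $x_*=x_0$.

By Proposition~\ref{Pro:Pi}, the polynomial $\Pi$ is positive on $\R\smallsetminus[\alpha,\beta]$ and has no non-real root. Suppose that $g$ has a real root $x_1\neq x_0$, and choose it adjacent to $x_0$. Then $g'(x_1)\leq0$, so the eigenvalues at $(x_1,0)$ do not have a positive ratio. Lemma~\ref{Lem:local}(a) gives $\Pi(x_1)\in\{0,g'(x_1)\}$. This contradicts $\Pi(x_1)>0$.

So the other roots $x_1$, $x_2$ of $g$ are not real, and $g_3>0$ because $g'(x_0)>0$. For $j=1,2$ the value of $K/\dv X$ at $(x_j,0)$ is $\rho+k/x_j$. This number is either non-real or equal to $\rho<1$. Since $\Pi(x_j)\neq0$, Lemma~\ref{Lem:local}(a) gives $\Pi(x_j)=g'(x_j)$. Lemma~\ref{Lem:local}(b) gives $\Pi(x_0)=0$. Summing the residues of $\Pi/g$, we get
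\[
\frac{\rho(1-\rho)}{g_3}=\sum_{j=0}^2\frac{\Pi(x_j)}{g'(x_j)}=2 .
\]
By \eqref{eq:a} this says that $\rho\in\{a_1,a_2\}$. Now $0<a_1\leq a_2$, $\rho=n_1a_1+n_2a_2$ and $n\geq3$. This forces $n_2=0$ and $\rho=na_1=a_2=1-a_1$.
\end{proof}

\subsection{The resonant case}

\begin{proof}[End of the proof of Theorem \ref{Thm:C}]
In \eqref{eq:quad} set $Z=Y-e_1x-e_0$. The coefficient of $x^2$ in $\dot Z$ is $-g_2-(a_1+c_1)e_1$. By Proposition~\ref{Pro:res} and Lemma~\ref{Lem:n} we have $a_1+c_1\neq0$, so we can choose $e_1$ to make this coefficient vanish. Since $a_1\neq0$, we can then choose $e_0$ so that $\dot Z=-(a_1x+e_1)Z+\text{constant}$. In the coordinates $\xi=-(a_1x+e_1)/2$ and $\eta=-a_1Z/2$ we obtain
\[
\dot\xi=n\xi^2+A_1\xi+A_0+\eta,\qquad \dot\eta=2\xi\eta+C,\qquad K=2n\xi+k_0,
\]
for some real constants $A_0$, $A_1$, $C$, $k_0$. The polynomial $F$ has degree $n$ in $\eta$, with constant leading coefficient.

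Let $h(\eta)\,\xi^m$ be the term of highest degree in $\xi$ of $F$. The coefficient of $\xi^{m+1}$ in $XF=KF$ gives $2\eta h'=n(2-m)h$, so $m\leq2$. Some line $\eta=\text{constant}$ meets $\gamma$ twice, so $m=2$ and $h$ is constant. After rescaling,
\[
F=\xi^2+p(\eta)\,\xi+r(\eta),\qquad \deg r=n .
\]
The coefficients of $\xi^2$, $\xi$ and $1$ in $XF=KF$ give
\begin{align}
np-2\eta p'&=2A_1-k_0,\label{eq:2}\\
2nr-2\eta r'&=2(A_0+\eta)+(A_1-k_0)p+Cp',\label{eq:1}\\
(A_0+\eta)p+Cr'&=k_0r.\label{eq:0}
\end{align}
By \eqref{eq:2} we have $p=p_0+p_1\eta^{n/2}$, where $np_0=2A_1-k_0$, and $p_1=0$ if $n$ is odd. As $n\geq3$, the left-hand side of \eqref{eq:0} has degree less than $n$. Hence $k_0=0$.

Suppose that $C=0$. Then the line $\eta=0$ is invariant, hence disjoint from $\gamma$, and $F/\eta^n$ is a first integral. This is impossible.

Suppose that $C\neq0$. Then \eqref{eq:0} gives $\deg p=n-2\geq1$. So $n=4$, $p_1\neq0$ and $A_1=2p_0$. Write $r=\sum r_i\eta^i$. Equation \eqref{eq:1} gives
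\[
4r_0=A_0+p_0^2,\qquad 3r_1=1+Cp_1,\qquad 2r_2=p_0p_1,\qquad r_3=0 .
\]
The coefficient of $\eta^2$ in \eqref{eq:0} gives $A_0=0$. Its constant term then gives $r_1=0$, that is $Cp_1=-1$. Its coefficient of $\eta^3$ gives $4r_4=-p_1/C=p_1^2$. Therefore $r=p^2/4$ and $F=(\xi+p/2)^2$, which contradicts the irreducibility of $F$.
\end{proof}

Two natural questions are not answered here. Do cubic fields have algebraic limit cycles of arbitrarily large odd degree? Is $6$ the largest degree of an algebraic limit cycle of a quadratic field?

\end{document}
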